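\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pol}{Pol}
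\DeclareMathOperator{\wid}{width}

\begin{document}
\title[Hyperbolicity and exceptional sets for $n+1$ divisors]{Hyperbolicity for $n+1$ divisors: an optimal intersection condition and the degree of the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entire curves omitting $n+1$ numerically parallel ample divisors on a projective variety of dimension $n$, any $n$ of which have finite intersection. When the divisors have a common point, we replace the condition of Wang and Xiao on $\beta$-constants by a weaker set-theoretic one. This gives the optimal constant $1/2$ in their multiplicity condition.

We also bound the degree of the exceptional set. For hypersurfaces of total degree $d$ in $\PP^n$, the bound is polynomial in $d$ whenever a proper exceptional set exists. If their union has multiplicity at most $d/(n+2)$ everywhere, the bound is $c(n)d$, and this order is optimal.
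\end{abstract}
\maketitle

\section{Introduction}

Call a complex quasi-projective variety \emph{quasi-hyperbolic} if a single proper Zariski-closed subset, an \emph{exceptional set}, contains all its non-constant entire curves. The strong form of the Green--Griffiths--Lang conjecture reads as follows.

\begin{conjecture}\label{GGL}
Every variety of log general type is quasi-hyperbolic.
\end{conjecture}

For the complement of $n+1$ normal crossings hypersurfaces of total degree at least $n+2$ in $\PP^n$, Noguchi, Winkelmann and Yamanoi \cite{NWY} showed that each entire curve is algebraically degenerate. Guo, Nguyen, Sun and Wang \cite{GNSW} constructed an exceptional set of effectively computable degree in that case. Cadorel, Deng and Yamanoi \cite{CDY} proved Conjecture~\ref{GGL} for varieties of maximal quasi-Albanese dimension. Their theorem does not say which singular configurations of divisors have a complement of log general type, nor how large the exceptional set is. We study these two questions in the following setting.

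\begin{definition}
Let $X$ be a complex projective variety of dimension $n\ge2$. Effective Cartier divisors $D_0,\dots,D_n$ on $X$ satisfy \emph{condition} (P) if some positive multiples $a_iD_i$ are numerically equivalent to one ample divisor $D$, and all the sets $B_j=\bigcap_{i\ne j}\Supp D_i$ are finite. We write
\[
B=\bigcap_{i=0}^n\Supp D_i,\qquad \Delta=(D_0+\dots+D_n)_{\rm red},\qquad U=X\setminus\Delta .
\]
\end{definition}

For a closed subscheme $S\subset X$ with ideal sheaf $\mathcal I$, put
\[
\beta(D,S)=\liminf_{N\to\infty}\frac{\sum_{m\ge1}h^0(\cO(ND)\otimes\mathcal I^m)}{N\,h^0(\cO(ND))}.
\]
If $S$ is finite, $S_Q$ denotes its part supported at $Q$. Wang and Xiao \cite[Theorem 1.5]{WX}, extending work of Huang, Levin and Xiao on surfaces \cite{HLX}, proved that $U$ is quasi-hyperbolic if (P) holds, any $n$ of the $D_i$ intersect properly, $B\neq\emptyset$, and
\begin{equation}\label{beta}
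\beta\Big(D,\big(\textstyle\bigcap_{i\ne j}a_iD_i\big)_Q\Big)>1\qquad\text{for all $Q\in B$ and all $j$.}
\end{equation}
Our first theorem needs no $\beta$-constants.

\begin{theorem}\label{criterion}
Suppose that $D_0,\dots,D_n$ satisfy {\rm(P)} and that $B\ne\emptyset$. Assume that
\begin{equation}\label{star}
\#B\ge3,\qquad\text{or}\qquad B_j\ne B\ \text{ for every }j.
\end{equation}
Then $U$ is quasi-hyperbolic.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition \eqref{beta} implies \eqref{star} (Lemma~\ref{betalemma}), so Theorem~\ref{criterion} contains the theorem of Wang and Xiao.
\item Let $(D_i)^I$ be the intersection number of the $D_i$ with $i\in I$, $|I|=n$, and let $(D_i)^I_Q$ be the local contribution of $Q$. Clearly \eqref{star} holds if
\[
(D_i)^I_Q<\tfrac12\,(D_i)^I\qquad\text{for all $Q\in B$ and all $I$.}
\]
The constant in \cite{HLX,WX} is $(n/(n+1))^n\le4/9$. It was observed in \cite{HLX} that on surfaces it cannot exceed $1/2$. The same is true in every dimension (Example~\ref{quadric}).
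\end{enumerate}
\end{remark}

Our main result bounds the exceptional set whenever there is one. Here $B$ may be empty. Let $\mu:Y\to X$ be a log resolution of $(X,\Delta)$, and put $\Delta_Y=\mu^{-1}(\Delta)_{\rm red}$ and $\cK=K_Y+\Delta_Y$.

\begin{theorem}\label{main}
For each $n\ge2$ there is a constant $c(n)$ with the following property. Let $X$ be normal and let $D_0,\dots,D_n$ satisfy {\rm(P)}. Let $H$ be a very ample divisor numerically proportional to $D$, and let $d\ge1$ be an integer such that $dH-K_X-\Delta$ is linearly equivalent to an effective Weil divisor.

Then $U$ is quasi-hyperbolic if and only if $\cK$ is big. In that case, let $\kappa\ge1$ be the least integer for which $\kappa\cK-\mu^*H$ is pseudo-effective. There is a reduced Weil divisor $Z\subset X$ containing every non-constant entire curve of $U$, with
\begin{equation}\label{bound}
Z\cdot H^{n-1}\le(2\kappa)^{c(n)}\,d\,H^n .
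\end{equation}
Moreover, $\kappa\le c(n)\,d^{n-1}H^n$.
\end{theorem}

\begin{corollary}\label{Pn}
Let $D_0,\dots,D_n$ be hypersurfaces in $\PP^n$, any $n$ of which have finite intersection, and let $d$ be the degree of their union $\Delta$.
\begin{enumerate}
\item If $\Delta$ has multiplicity at most $d/(n+2)$ at every point, or if $\Delta$ has normal crossings and $d\ge n+2$, then all non-constant entire curves omitting $\Delta$ lie on one hypersurface of degree at most $c'(n)\,d$.
\item If $\PP^n\setminus\Delta$ is quasi-hyperbolic, for instance by Theorem~\ref{criterion}, then they lie on one hypersurface of degree at most $d^{\,c'(n)}$.
\end{enumerate}
\end{corollary}

Linear growth in $d$ is optimal (Example~\ref{linear}). One might hope to remove $\kappa$ from \eqref{bound} altogether, but Example~\ref{divisors} shows that this is impossible. The surfaces in that example are singular, and we do not know whether $\kappa$ can be removed when $X=\PP^n$.

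By \cite{CDY}, the main task is to bound the union of the curves $\CC^*\to U$. These map to cosets of one-parameter subgroups of a torus, and infinitely many directions $w$ are possible. As in \cite{NWY,CZ,GNSW}, we play ramification against a GCD estimate. To keep the constants independent of the degree of the map to the torus, we prove that estimate on $Y$ itself, by intersection theory. It handles all directions near a given one at once, and yields a polynomial relation between the point and $w$. We then eliminate $w$ using Chow forms, in the manner of Nesterenko \cite{Nes}, and differentiation along the flow, as in the classical construction of the flecnode.

Section~\ref{prelim} sets up the map to the torus. Theorem~\ref{main} is proved in Section~\ref{secmain} and Theorem~\ref{criterion} in Section~\ref{seccrit}. Section~\ref{secPn} contains the examples on the degree bound and the proof of Corollary~\ref{Pn}.

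\section{Preliminaries}\label{prelim}

In this section and the next, $X$ is normal, (P) holds, and $H$, $d$ are as in Theorem~\ref{main}. The letter $c$ denotes positive constants that depend only on $n$ and may change from line to line. We omit pull-backs from the notation. We write $M\preceq M'$ if $M'-M$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. ``Free'' means base point free. The number $\kappa$ does not depend on $Y$, and we take $\mu$ to be an isomorphism over $U_{\rm reg}$.

\begin{theorem}[{\cite[Theorem C]{CDY}}]\label{CDY}
Let $V$ be a smooth quasi-projective variety with a morphism to a semi-abelian variety that is generically finite onto its image. The following are equivalent:
\begin{enumerate}
\item $V$ is of log general type;
\item $V$ is quasi-hyperbolic;
\item the union of the images of the non-constant morphisms $G^\circ\to V$ is not Zariski dense, where $G^\circ$ ranges over complements of closed subsets of codimension at least $2$ in semi-abelian varieties.
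\end{enumerate}
\end{theorem}

\subsection{The map to a semi-abelian variety}
Let $\alpha:X\to G_0$ be the natural morphism to the abelian variety dual to $\Pic^0(X)$. After replacing the $D_i$ by multiples, we have $\cO(D_i-D_0)=\alpha^*P_i$ with $P_i\in\Pic^0(G_0)$. The $P_i$ define an extension $G$ of $G_0$ by $T=(\CC^*)^n$, compactified by a $\PP^n$-bundle $\overline G\to G_0$. The canonical sections of the $D_i$ define a morphism
\[
\phi:X\setminus B\to\overline G,\qquad \phi^{-1}(G)=U,
\]
under which the coordinate hyperplanes pull back to the $D_i$. Let $V$ be the closure of $\phi(U)$ in $G$.

\begin{lemma}\label{cases}
One of the following holds:
\begin{itemize}
\item[(I)] $G=T=V$;
\item[(II)] $G=T$ and $\dim V=n-1$;
\item[(III)] $G\ne T$ and $\dim V=n$.
\end{itemize}
In Case {\rm II}, $B_j=B$ for all $j$. In Cases {\rm II} and {\rm III}, $V$ is invariant under no non-trivial subtorus of $T$.
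\end{lemma}

\begin{proof}
The closure of a curve in a fiber of $\phi|_U$ meets $\Delta$ by ampleness, and it can do so only in the finite set $B$. Hence the fibers have dimension at most $1$, and those of dimension $1$ lie over $\alpha(B)$. This gives the three cases.

Let $V'\subset\PP^n$ be a general fiber of $\overline V\to\alpha(X)$. It has pure dimension $k<n$. We claim that it misses every coordinate subspace of codimension $k+1$. In Case III, any $k+1$ of the $D_i$ meet in dimension $n-k-1<\dim\alpha(X)$, by (P) and ampleness, and the claim follows. In Case II, all fibers of the closed graph of $\phi$ over $\overline V$ have positive dimension, while a fiber over a coordinate point would lie in some $B_j$. This proves the claim, and also that $B_j=B$.

If $V'$ is invariant under $\operatorname{diag}(t^{v_0},\dots,t^{v_n})$, its Chow form is a semi-invariant that is nonzero at each of these coordinate subspaces. So $\sum_{i\in I}v_i$ is the same for all $I$ with $|I|=k+1$. As $k+1\le n$, the $v_i$ are all equal.
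\end{proof}

\begin{lemma}\label{reduction}
Let $V_f\subset U$ be the Zariski closure of a non-constant entire curve. If $\phi|_{V_f}$ is generically finite onto its image, then the images of the non-constant morphisms $\CC^*\to V_f$ have Zariski-dense union.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{CDY} to a resolution of $V_f$. It shows that the images of non-constant morphisms $G^\circ\to V_f$ have dense union. Since $V_f$ is affine, each such morphism extends to the whole semi-abelian variety and does not factor through its abelian quotient. It is therefore non-constant on the general coset of some one-dimensional subtorus.
\end{proof}

\subsection{Logarithmic forms and vector fields}\label{fields}
In Cases I and II we have $\phi=(x_1,\dots,x_n)$ with $\operatorname{div}x_i=D_i-D_0$. We choose $Y$ so that the $x_i$ are morphisms to $\PP^1$. Write $kH\sim k'D_0$ with $k,k'>0$, and let $\sigma_0$ be the canonical section of $D_0$. Then
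\[
\nabla h=\frac hk\,d\log\frac{h^k}{\sigma_0^{k'}}
\]
is a connection on $\cO_Y(H)$ with logarithmic poles along $\Delta_Y$. Its residue is nonzero along every component of $\Delta_Y$ whose general point maps into $T$, because all $D_i$ have the same positive order there.

We choose logarithmic $1$-forms $\omega_1,\dots,\omega_n$ with $J=\omega_1\wedge\dots\wedge\omega_n\ne0$. In Cases I and III they are pull-backs of invariant forms on $G$. In Case II the first $n-1$ are of this kind, and $\omega_n=\nabla h_0/h_0$ for a general $h_0\in H^0(X,H)$. Let $R\ge0$ be the divisor of $J$ as a section of $\cK$, or of $\cK+H$ in Case II. Let $Y^\circ$ be the complement of $\Delta_Y\cup R$, and also of $\{h_0=0\}$ in Case II.

For $w\in\CC^n=\operatorname{Lie}T$, define a rational vector field $\theta_w$ by $\omega_i(\theta_w)=\langle\omega_i,w\rangle$ for the invariant forms, and $\omega_n(\theta_w)=0$ in Case II. By Cramer's rule, $\theta_w$ is a logarithmic vector field with poles bounded by $R$.

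\subsection{The curves $F_v$}
Assume Case I or II. For $\chi\in\ZZ^n$, let $N_\chi$ be the polar divisor of $x^\chi$ on a model of $Y$ where $x^\chi$ is a morphism. Extend this to $\chi\in\QQ^n$ by positive homogeneity. Then $N_\chi$ is semiample, $N_\chi^2=0$, $N_{-\chi}\sim_\QQ N_\chi$ and $N_{\chi+\chi'}\le N_\chi+N_{\chi'}$.

For primitive $v\in\ZZ^n$, let $F_v$ be the closure of the preimage of a general coset $\{a\,t^v\}\subset T$. It is the general fiber of the map $q_v$ to $(\PP^1)^{n-1}$ given by a basis of $v^\perp\cap\ZZ^n$, on a log resolution $Y_v\to Y$ where $q_v$ is a morphism. A prime divisor on $Y_v$ is \emph{horizontal} if it dominates $(\PP^1)^{n-1}$. Put $F_{av}=|a|F_v$ for $a\in\QQ$. Then, numerically,
\[
N_{\chi_1}\cdots N_{\chi_{n-1}}=F_v\quad\text{if}\quad\langle\,\cdot\,,v\rangle=\det(\chi_1,\dots,\chi_{n-1},\,\cdot\,).
\]
Let $\nu=\deg\phi$ in Case I and $\nu=0$ in Case II. For a polytope $P$, put $\wid_vP=\max_P\langle\cdot,v\rangle-\min_P\langle\cdot,v\rangle$. Let $\Sigma$ be the standard simplex.

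\begin{lemma}\label{Fv}
Let $v\in\ZZ^n$ be primitive.
\begin{enumerate}
\item $N_\chi\cdot F_v=\nu|\langle\chi,v\rangle|$ and $D_0\cdot F_v=D_0^n\,\wid_v\Sigma$.
\item $\cK\cdot F_v=-\chi_{\rm top}(F_v\cap U)$.
\item In Case {\rm I}, $F_v$ meets the pull-back of $R$ only over $T$. Moreover $\cK\cdot F_v=\wid_vP$ for a lattice polytope $P$ independent of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general coset meets an effective divisor on $T$ with Newton polytope $P$ in $\wid_vP$ points, counted with multiplicity. The first formula of (1) is clear. For the second, take a general member of a very ample system $|mD_0|$. Its push-forward has degree $mD_0^n$ in $\PP^n$ and misses the coordinate points, so its Newton polytope is $mD_0^n\Sigma$.

In Case II, $F_v$ is a union of general fibers of $Y\to(\PP^1)^n$, and (2) is adjunction. In Case I, let $R_v\ge R$ be the logarithmic divisor of $J$ on $Y_v$. Suppose that a horizontal divisor $E$ maps outside $T$. The components of $q_v$ are algebraically independent on $E$, and a character $\chi$ with $\langle\chi,v\rangle=1$ has nonzero order along $E$. So $J$ has a pole along $E$, that is, $E\not\subset R_v$. Every other horizontal divisor dominates a hypersurface in $T$, and hence is not exceptional over $Y$. Thus $R\cdot F_v=R_v\cdot F_v$, and adjunction gives (2). For (3), take the Newton polytope of $(\phi_*R)|_T$.
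\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We prove the following refined version of the bound.

\begin{theorem}\label{refined}
Let $\kappa\ge1$ be an integer. In Cases {\rm I} and {\rm II}, assume that
\begin{equation}\label{kappa}
H\cdot F_v\le\kappa\,\cK\cdot F_v\qquad\text{for all }v\in\QQ^n.
\end{equation}
In Case {\rm III}, assume nothing. Then all non-constant entire curves in $U$ lie on a reduced Weil divisor $Z$ satisfying \eqref{bound}.
\end{theorem}

\subsection{Some technical lemmas}
We use Siu's inequality \cite[Theorem 2.2.15]{Laz}: if $A,A'$ are nef $\QQ$-divisors in dimension $s$ and $A^s>sA^{s-1}\cdot A'$, then $A-A'$ is big.

\begin{lemma}\label{exc}
Let $\rho:Y'\to Y''$ be a generically finite surjective morphism of projective varieties, with $Y'$ smooth. Let $M$ be $\QQ$-Cartier on $Y''$, and let $E\ge0$ have image of codimension at least $2$. If $A$ is semiample and $A\preceq\rho^*M+E$, then $A\preceq\rho^*M$.
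\end{lemma}

\begin{proof}
The Stein factorization of $\rho$ is normal. So every effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $\rho^*M+E$ contains $E$. We may choose $A$ effective and with no component in common with $E$.
\end{proof}

The next lemma adapts to big free divisors a step in the effective Matsusaka theorem of Siu and Demailly \cite[\S13]{Dem}.

\begin{lemma}\label{nonvan}
Let $A,A'$ be free divisors on a smooth projective variety $Y'$ of dimension $s$, with $A$ big. Then $|K_{Y'}+(s+1)A|\ne\emptyset$. Blow up $Y'$ so that the moving part $\Pi$ of this system is free. If $k\ge1$ and $kA-A'-\Pi$ is big, then $H^0(Y',kA-A')\ne0$.
\end{lemma}

\begin{proof}
Write a big integral divisor $M$ as an ample $\QQ$-divisor plus an effective one, and let $\mathcal J$ be the multiplier ideal of the latter. By Nadel vanishing, $h^0(\cO(K_{Y'}+M+jA)\otimes\mathcal J)$ is a polynomial of degree $s$ for $j\ge0$. Hence
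\begin{equation}\label{nadel}
H^0(K_{Y'}+M+sA)\ne0 .
\end{equation}
The case $M=A$ is the first assertion.

Let $\Xi$ be the fixed part of $|K_{Y'}+(s+1)A|$, and let $\rho:Y'\to\PP^s$ be defined by $s+1$ general sections of $A$. By Grauert--Riemenschneider and Kawamata--Viehweg vanishing, $(\rho_*\omega_{Y'})(s+1)$ is $0$-regular. So $H^0(K_{Y'}+(s+1+k)A)$ is spanned by products of sections of $K_{Y'}+(s+1)A$ and of $kA$. All its elements therefore vanish on $\Xi$.

By \eqref{nadel} there is an effective divisor
\[
\Gamma\sim K_{Y'}+(s+1+k)A-A'-\Pi\sim\Xi+kA-A'.
\]
Adding to $\Gamma$ a general member of $|A'+\Pi|$ shows that $\Gamma\ge\Xi$. Thus $\Gamma-\Xi\in|kA-A'|$.
\end{proof}

We now fix a unit of size. Put $L=dH$. In Cases I and II, write $D_0\sim_\QQ\lambda L$ and set $|\chi|_1=\lambda|\chi|$, where $|\cdot|$ is the standard Euclidean norm. From $\operatorname{div}x_i=D_i-D_0$ and Lemma~\ref{Fv}(1),
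\begin{equation}\label{normone}
N_\chi\preceq c|\chi|_1L,\qquad \lambda^{n-1}|v|\,L^n\le c\,L\cdot F_v .
\end{equation}
In Case I, \eqref{kappa} shows that $P$ has dimension $n$. John's theorem gives a Euclidean norm $|\cdot|_2$ whose dual satisfies
\begin{equation}\label{normtwo}
\nu|v|_2^*\le\cK\cdot F_v\le\sqrt n\,\nu|v|_2^* .
\end{equation}
In Case II put $|\cdot|_2=0$. Let $\|\chi\|^2=|\chi|_1^2+|\chi|_2^2$. By perturbing an orthonormal basis, choose $\varepsilon_1,\dots,\varepsilon_n\in\QQ^n$ with
\[
\|\varepsilon_j\|\le2,\qquad \|v\|^*\le2\sum_j|\langle\varepsilon_j,v\rangle|\quad\text{for all }v.
\]
Blow up $Y$ over $\Delta$ so that the $N_{\varepsilon_j}$ are defined on $Y$, and set
\[
\cH=H+\sum_jN_{\varepsilon_j},\qquad\cA=\cK+H+\cH .
\]
In Case III use the same formula for $\cA$, with $\cH=H$. In all cases, by the choice of $d$,
\begin{equation}\label{AL}
\cA\preceq cL+E\quad\text{for some $\mu$-exceptional }E\ge0 .
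\end{equation}
In Cases I and II, Lemma~\ref{Fv}(1), \eqref{kappa} and \eqref{normtwo} give
\begin{equation}\label{AF}
0<\cA\cdot F_v\le c\kappa\,\cK\cdot F_v\qquad(v\ne0).
\end{equation}

For $0\le e<n$, let $Y_e=Y\times(\PP^1)^e$, with coordinates $z_1,\dots,z_e$, and let $s=n+e$. A $\QQ$-divisor $M$ on a variety generically finite over $Y_e$ has \emph{size at most $m$} if
\[
M\preceq m\Big(\cA+\sum_j\{z_j=\infty\}\Big).
\]
Since $\cK+H\succeq0$, the divisors $\cK$, $H$, $\cH$ and $R$ have size at most $1$, and $N_\chi$ has size at most $c\|\chi\|$. Intersection numbers on such a variety are divided by its degree over $Y_e$.

Until the end of Section~\ref{gcdsec} we are in Case I or II. Let $0\ne u\in\QQ^n$. Take a $\|\cdot\|$-orthonormal basis $\chi_1,\dots,\chi_{n-1}$ of $u^\perp$ that is orthogonal for both $|\cdot|_1$ and $|\cdot|_2$. In Case I, complete it by a vector $\chi_0$ that is $|\cdot|_2$-orthogonal to $u^\perp$, and let $(\chi_i^\vee)$ be the dual basis. After a small perturbation the vectors are rational, and for $1\le i<n$ we have $\chi_i\in u^\perp$ and
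\begin{equation}\label{basis}
\begin{gathered}
\|\chi_i\|\le2,\qquad\max(|\chi_i|_1,|\chi_i|_2)\ge\tfrac12,\\
|\chi_1\wedge\dots\wedge\chi_{n-1}|\ge\tfrac12|\chi_1|\cdots|\chi_{n-1}|,\qquad |\chi_i|_2\,|\chi_i^\vee|_2^*\le2\ \text{ (Case I)}.
\end{gathered}
\end{equation}
Put $N_i=N_{\chi_i}$ for $1\le i<n$ and $N_{n-1+j}=\{z_j=\infty\}$, and let
\[
\cN_u=N_1+\dots+N_{s-1},\qquad F=N_1\cdots N_{s-1}.
\]
Then $\cN_u$ has size at most $c$, $\cN_u^{s-1}=(s-1)!\,F$, and $F$ is a positive multiple of $F_u\times\{\mathrm{point}\}$.

\begin{lemma}\label{hodge}
Let $A$ be a semiample $\QQ$-divisor of size at most $m$, $m\ge1$, on a smooth projective variety generically finite over $Y_e$. Then
\[
A^j\cdot\cN_u^{s-j}\le(c\kappa m)^j\,\cA\cdot F\qquad(0\le j\le s).
\]
\end{lemma}

\begin{proof}
Replacing $A$ by $A+H$, we may assume $A\cdot F>0$. Let $S_i=\prod_{j\ne i}N_j$. We claim that for each $i$ there is a nef class $\Lambda$ with $\Lambda\cdot F>0$ and
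\begin{equation}\label{Lambda}
A\cdot\Lambda\cdot S_i\le c\kappa m\,\Lambda\cdot F .
\end{equation}

If $i\ge n$, take $\Lambda=H$. The product $\cA\cdot H\cdot S_i$ contains $n+1$ classes from models of $Y$, so it vanishes. Hence $A\cdot H\cdot S_i\le mH\cdot F$.

If $i<n$ and $|\chi_i|_1\ge\frac12$, take $\Lambda=L$. By \eqref{AL} and Lemma~\ref{exc}, $A\preceq cm(L+\sum_j\{z_j=\infty\})$. So \eqref{normone} and \eqref{basis} give
\[
A\cdot L\cdot S_i\le cm\,L^n\prod_{1\le j<n,\ j\ne i}|\chi_j|_1\le cm\,L\cdot F .
\]

Otherwise we are in Case I and $|\chi_i|_2\ge\frac12$. Take $\Lambda=N_{\chi_0}$ and put $\delta=|\det(\chi_0,\dots,\chi_{n-1})|$. Then $\Lambda\cdot F=\nu\delta$, and $\Lambda\cdot S_i=F_v\times\{\mathrm{point}\}$ with $v=\delta\chi_i^\vee$. By \eqref{AF}, \eqref{normtwo} and \eqref{basis},
\[
A\cdot\Lambda\cdot S_i\le c\kappa m\,\nu\delta\,|\chi_i^\vee|_2^*\le c\kappa m\,\nu\delta .
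\]
This proves the claim.

By the Hodge index theorem, the pairing $(M,M')\mapsto M\cdot M'\cdot S_i$ has at most one positive eigenvalue. The classes $N_i,\Lambda$ span a hyperbolic plane, so the Gram determinant of $A,N_i,\Lambda$ is non-negative. As $N_i^2=0$, this gives
\[
(A^2\cdot S_i)(\Lambda\cdot F)\le2(A\cdot F)(A\cdot\Lambda\cdot S_i).
\]
Write $b_j=A^j\cdot\cN_u^{s-j}$. Using \eqref{Lambda} and summing over $i$, we get $b_2\le c\kappa m\,b_1$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give $b_j\le b_1(b_2/b_1)^{j-1}$ for $j\ge1$. Finally, $b_0=0$ and $b_1\le cm\,\cA\cdot F$.
\end{proof}

\subsection{A GCD-type theorem}\label{gcdsec}
For a finite tuple $\mathbf f$ of rational functions on $Y_e$, let $\Pol(\mathbf f)$ be the least effective divisor bounding all their poles. Let $N(\mathbf f)$ be the same divisor on a model where $[1:\mathbf f]$ is a morphism. It is free, and $N(\mathbf f)\le\Pol(\mathbf f)$. If a curve $C$ is not contained in $\Pol(\mathbf f)$, then $N(\mathbf f)\cdot C$ counts the poles of $\mathbf f$ on the normalization of $C$, after common zeros of numerators and denominators have been cancelled.

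\begin{theorem}\label{gcd}
Let $m\ge2\kappa$. Suppose that $\Pol(\mathbf f)$ and $\Pol(\mathbf g)$ have size at most $m$, and that $(N(\mathbf f)-N(\mathbf g))\cdot F\ge\cK\cdot F$. Then there is an effective divisor $Z_u$ on $Y_e$, of size at most $m^c$, with the following property. If a curve $C$ lies neither in $Z_u$ nor over $\Delta$, and $N(\mathbf f)\cdot C\le N(\mathbf g)\cdot C$, then
\[
\cH\cdot C\le m^c\,\cN_u\cdot C .
\]
\end{theorem}

\begin{proof}
By \eqref{AF} there is a positive integer $b\le c\kappa$ with $b\,\cK\cdot F\ge(\cA+\cH)\cdot F$. Fix an effective representative of $H$. For a positive integer $t$ put
\[
A_1=bN(\mathbf f)+H,\qquad A_2=bN(\mathbf g)+H+\cH,\qquad A=A_1+t\cN_u .
\]
Expand in powers of $t$, and apply Lemma~\ref{hodge} to $A_1+A_2$. This gives
\[
A^s-sA^{s-1}\cdot A_2\ge\big(s!\,t^{s-1}-m^ct^{s-2}\big)\,\cA\cdot F .
\]
Fix $t\le m^c$ so that the right side is at least $\cA\cdot F$.

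Let $Z'=\Pol(\mathbf f)+\Pol(\mathbf g)+H+\sum_j\{z_j=\infty\}$, and let $\Omega\subset Y_e$ be the complement of $Z'$ and of the preimage of $\Delta$. The effective $\QQ$-divisors $A,A_2$ are defined on a smooth model $\rho:Y'\to Y_e$ that is an isomorphism over $\Omega$, and they are supported outside $\Omega$.

To make them integral, adjoin to $\CC(Y_e)$ the $\ell$-th roots of $x_1,\dots,x_n$, where $\ell$ is a common denominator of the $\chi_i$ and $\varepsilon_j$. Let $\widetilde Y$ be a resolution of the normalization of $Y'$ in this abelian extension. On $\widetilde Y$ both $A$ and $A_2$ are integral and free, and $A$ is big. The extension is ramified only over $\Delta_Y$. So, whatever $\ell$ is, $K_{\widetilde Y}\preceq\cK+E$, where $E\ge0$ has image of codimension at least $2$ in $Y_e$.

By Lemma~\ref{exc}, the divisor $\Pi$ of Lemma~\ref{nonvan} then has size at most $m^c$. By Lemma~\ref{hodge},
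\[
sA^{s-1}\cdot\Pi\le(A+\Pi)^s\le m^c\,\cA\cdot F .
\]
Siu's inequality shows that $kA-kA_2-\Pi$ is big for some integer $k\le m^c$. Hence $H^0(\widetilde Y,k(A-A_2))\ne0$ by Lemma~\ref{nonvan}.

This space of rational functions is stable under the Galois group, so it contains an eigenvector $\sigma$. Then $\sigma^\ell\in\CC(Y_e)$, and
\[
\Gamma=\tfrac1\ell\operatorname{div}(\sigma^\ell)+k(A-A_2)
\]
is an effective $\QQ$-divisor on $Y'$. It is integral on $\Omega$, because the covering is \'etale there. The closure $Z''$ of $\Gamma|_\Omega$ in $Y_e$ satisfies $Z''\le\rho_*\Gamma\preceq k\rho_*A$, so $Z_u=Z'+Z''$ has size at most $m^c$.

For $C$ as in the statement, the strict transform of $C$ is not contained in $\Gamma$. Therefore $0\le(A-A_2)\cdot C\le t\,\cN_u\cdot C-\cH\cdot C$.
\end{proof}

\subsection{Elimination of the direction}
We return to all three cases. A \emph{form of size at most $m$} is a section $Q$ of $\cL_Q\boxtimes\cO(k)$ on $Y\times\PP^{n-1}$ with $\cL_Q\preceq m\cA$ and $k\le m$.

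Let $W\subset Y\times\PP^{n-1}$ be an irreducible subvariety dominating $Y$, with general fiber of dimension $e$ and degree $r$. Consider the incidence variety of the tuples $(y,w,\ell_0,\dots,\ell_e)$, where $(y,w)\in W$ and the $\ell_i$ are hyperplanes through $w$. Forgetting $w$ maps it birationally onto a prime divisor. The equation of this divisor is the \emph{Chow form} $\Phi_W(y;\ell_0,\dots,\ell_e)$. It is a section of $\cL_W\boxtimes\cO(r,\dots,r)$, where $\cL_W$ is the push-forward of $W\cdot\cO(1)^{e+1}$ to $Y$. For every $y\in Y$, it vanishes exactly when the $\ell_i$ have a common zero on $W_y$. We say that $W$ has \emph{size at most $m$} if $r\le m$ and $\cL_W\preceq m\cA$.

\begin{lemma}\label{bezout}
Let $W$ and $Q$ have size at most $m$, with $Q|_W\not\equiv0$. Then at most $m^2$ components of $W\cap\{Q=0\}$ dominate $Y$, and each has size at most $2m^2$. The other components lie over one effective divisor of size at most $2m^2$.
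\end{lemma}

\begin{proof}
Repeat the construction of $\Phi_W$ with $\ell_0$ replaced by a variable form of degree $k$. The projection formula shows that the resulting divisor has class $k\cL_W\boxtimes\cO(r,kr,\dots,kr)$. Substituting $Q$ gives a nonzero section $\mathrm{Res}$ of $(k\cL_W+r\cL_Q)\boxtimes\cO(kr,\dots,kr)$. It vanishes exactly when $Q(y,\cdot),\ell_1,\dots,\ell_e$ have a common zero on $W_y$.

The Chow forms of the dominating components are distinct prime factors of $\mathrm{Res}$, which gives the first assertion. Any other component has dimension $n+e-1$, so its non-empty fibers over $Y$ have dimension at least $e$. All coefficients of $\mathrm{Res}$ therefore vanish on its image in $Y$. Take the divisor of a nonzero coefficient.
\end{proof}

Define $\cS\subset Y^\circ\times\PP^{n-1}$ as follows.
\begin{itemize}
\item In Case I, $\cS$ consists of the pairs $(\gamma(t),w)$ with $\gamma(t)\in Y^\circ$, where $\gamma:\CC^*\to Y\setminus\Delta_Y$ is a morphism and $\phi(\gamma(t))=a\,t^w$ with $0\ne w\in\ZZ^n$.
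\item In Cases II and III, $\cS$ consists of the pairs $(y,w)$ such that the integral curve $\gamma$ of $\theta_w$ through $y$ satisfies $\phi(\gamma(\zeta))=\exp(\zeta w)\phi(y)$ for small $\zeta$.
\end{itemize}
The set $\cS$ is stable under the local flow that fixes $w$ and moves $y$ along $\theta_w$. Let $\cS_W$ be the set of points of $\cS$ whose germ of trajectory lies in $W$. Call $W$ \emph{invariant} if the flow is tangent to it at its general point.

\begin{proposition}\label{step}
If $W$ has size at most $m$, where $m\ge2\kappa$, then some form of size at most $m^c$ vanishes on $\cS_W$ but not on $W$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_W$.

\emph{Step 1: $W$ is not invariant.} Let $b$ be a nonzero coefficient of $\Phi$. For a skew-symmetric matrix $S$, regard $Sw$ as a linear form vanishing at $w$. Every linear form vanishing at $w$ arises in this way. Put
\[
Q(y,w)=J\,b^2\,\big(\theta_w(\Phi/b)\big)(y;S_0w,\dots,S_ew),
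\]
where $\theta_w$ acts on the coefficients. This is a section of $(2\cL_W+R)\boxtimes\cO((e+1)r+1)$. It vanishes on $\cS_W$, because $\Phi(y;S_0w,\dots,S_ew)$ vanishes along every trajectory in $W$.

Suppose that $Q|_W\equiv0$ for all choices of the $S_i$. At a general point $(y,w,\ell_0,\dots,\ell_e)$ of the incidence variety, the vector $(\theta_w,0)$ is then tangent to $\{\Phi=0\}$. It lifts to the incidence variety. So there is a tangent vector $(\theta_w,\dot w)$ to $W$ with $\dot w$ tangent to $\{\ell_0=\dots=\ell_e=0\}$. But the $\dot w\in T_w\PP^{n-1}$ for which $(\theta_w,\dot w)$ is tangent to $W$ form an affine subspace of dimension $e$ not containing $0$. A general linear subspace of codimension $e+1$ misses it. This is a contradiction.

From now on $W$ is invariant. Let $\fh\subset\CC^n$ be the smallest subspace defined over $\QQ$ with $W\subset Y\times\PP(\fh)$, and let $T_\fh$ be the corresponding subtorus. Call $w\in\fh$ \emph{generic} if it lies in no smaller rational subspace. Then $\exp(\CC w)$ is Zariski dense in $T_\fh$. At a very general point $(y,w)$ of $W$, the vector $w$ is generic.

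\emph{Step 2: Cases II and III.} For each invariant $1$-form $\omega$ on $G$, the form $J\cdot(\phi^*\omega(\theta_w)-\langle\omega,w\rangle)$ has size at most $1$ and vanishes on $\cS$. If all these forms vanished on $W$, then $\exp(\CC w)\phi(y)\subset V$ for general $(y,w)\in W$. So $V$ would be $T_\fh$-invariant, contrary to Lemma~\ref{cases}.

\emph{Step 3: Case I, the auxiliary function.} For very general $(y,w)\in W$, the fiber of $W$ over $w$ is $\theta_w$-invariant, so the closure of its image in $T$ is $T_\fh$-invariant. Since $\phi$ is \'etale on $Y^\circ$, it follows that $\theta_v$ is tangent to $W$ for every $v\in\fh$.

Fix general linear forms $\ell_0,\dots,\ell_e$, and put $\Phi_0(y)=\Phi(y;\ell_0,\dots,\ell_e)$. The divisor $\{\Phi=0\}$ is invariant under the $\theta_v$ with $v\in\fh$. So these vector fields annihilate the coefficients of $\Phi/\Phi_0$. If $\Phi_0(y)\ne0$ and $z\in\CC^e$, then for a variable linear form $\ell$,
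\begin{equation}\label{factor}
\frac{\Phi(y;\ell,\ell_1-z_1\ell_0,\dots,\ell_e-z_e\ell_0)}{\Phi_0(y)}=\prod_{j=1}^r\ell(w^{(j)}).
\end{equation}
Here the $w^{(j)}\in\fh$ are the points of $W_y$ with $\ell_0=1$ and $\ell_i=z_i$, each occurring at least once. For fixed $z$, they are constant along any curve tangent to a field $\theta_v$ with $v\in\fh$.

Let $u\in\fh\cap\ZZ^n$ be primitive. Choose a general $h_u\in H^0(X,H)$, with divisor $H_u$, and put $\eta=\nabla h_u/h_u$. The poles of each function $\eta(\theta_v)$ are bounded by $R+H_u$. Let $\mathbf a$ be the tuple of these functions for $v$ in a basis of $\fh$. Substituting $\ell(w)=\eta(\theta_w)$ in \eqref{factor} defines a rational function on $Y_e$,
\[
f=\prod_{j=1}^r\eta(\theta_{w^{(j)}}).
\]
Let $\mathbf g$ consist of the products of at most $r-1$ entries of $\mathbf a$ with the functions $h/h_u$, for $h$ in a basis of $H^0(X,H)$. Then $N(\mathbf g)=(r-1)N(\mathbf a)+H_u$. Both $\Pol(f)$ and $\Pol(\mathbf g)$ have size at most $cm$.

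\emph{Step 4: poles on $F_u$.} We show that
\begin{equation}\label{gain}
(N(f)-N(\mathbf g))\cdot F\ge\cK\cdot F .
\end{equation}
Since $N(\mathbf a)\le R+H_u$, it suffices to show that each factor of $f$ has polar divisor $(R+H_u)|_{F_u}$ on a suitably general curve $F_u\times\{z\}$. By Lemma~\ref{Fv}(3), $F_u$ meets the support of $R+H_u$ transversally, at general points of horizontal divisors $E$ that dominate hypersurfaces $E_T\subset T$.

First choose $z$ and a $T_\fh$-orbit $O\subset T$ very general. On each component of $\phi^{-1}(O)$ the $w^{(j)}$ are constant and generic. The intersection $E_T\cap O$ is a reduced hypersurface in $O$. No $w^{(j)}$ is tangent to a whole component of it, for that component would be $T_\fh$-invariant. Now choose the $u$-coset general in $O$. Then each $w^{(j)}$ is transversal to $E_T$ at $\phi(p)$, for every $p\in F_u\cap E$.

In suitable local coordinates at $p$ and $\phi(p)$, we have $E=\{y_1=0\}$ and $\phi=(y_1^k,y_2,\dots,y_n)$. Transversality means that
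\[
\theta_{w^{(j)}}=b_1y_1^{1-k}\partial_1+b_2\partial_2+\dots+b_n\partial_n,
\]
with holomorphic $b_i$ and $b_1(p)\ne0$. There are two possibilities.
\begin{itemize}
\item If $E\subset\Delta_Y\cup H_u$, then $R+H_u$ has order $k$ along $E$, and $\eta$ has a logarithmic pole with nonzero residue. So $\eta(\theta_{w^{(j)}})$ has a pole of order $k$.
\item Otherwise $R+H_u$ has order $k-1$ along $E$, and $\eta$ is holomorphic at $p$. The divisor $E$ is not $\mu$-exceptional, since $\phi$ is a morphism on $U$. As $X$ is normal and $H$ is very ample, $\eta(\partial_1)$ is nonzero at the general point of $E$ for general $h_u$. So the pole has order $k-1$.
\end{itemize}
This proves \eqref{gain}. Let $Z_u$ be the divisor given by Theorem~\ref{gcd}.

\emph{Step 5: poles on the curves of $\cS_W$.} Let $\gamma$ and $w\in\ZZ^n$ give a point of $\cS_W$. Assume that $\ell_0(w)\ne0$ and that $\Phi_0h_u$ does not vanish identically on $\gamma$. Put $z_i=\ell_i(w)/\ell_0(w)$ and $C=\gamma\times\{z\}$, parametrized by $\PP^1$.

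On $C$ the $w^{(j)}$ are constant, so each factor of $f$ has at most $N(\mathbf a)\cdot C$ poles. One $w^{(j)}$ is proportional to $w$, and its factor is a constant multiple of $\gamma^*\eta/(dt/t)$. That function is regular at $0$ and $\infty$. Its poles are simple and lie in $\gamma^{-1}(H_u)$, because $\gamma(\CC^*)$ avoids $\Delta_Y$. Hence $N(f)\cdot C\le N(\mathbf g)\cdot C$. By Theorem~\ref{gcd}, either $C\subset Z_u$ or
\begin{equation}\label{far}
\tfrac12\|w\|^*\le\cH\cdot C\le m^c\sum_{i=1}^{n-1}|\langle\chi_i,w\rangle|\le2n\,m^c\operatorname{dist}(w,\mathbb Ru),
\end{equation}
where the distance is taken in the norm $\|\cdot\|^*$.

This norm is Euclidean, and rational directions are dense in $\fh\cap\mathbb R^n$. So there is a set $\mathcal U$ of at most $m^c$ primitive vectors in $\fh$ such that every nonzero real $w\in\fh$ violates \eqref{far} for some $u\in\mathcal U$.

The equation of $Z_u$ is a section of $\cL\boxtimes\cO(k_1,\dots,k_e)$ with $\cL\preceq m^c\cA$ and $k_i\le m^c$. Substituting $z_i=\ell_i/\ell_0$ and clearing denominators gives a form $Q_u$ of size at most $m^c$. It does not vanish on $W$, because $W$ dominates $Y_e$. The form $\ell_0\Phi_0\prod_{u\in\mathcal U}h_uQ_u$ has the required properties.
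\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{refined}]
Start with $W=Y\times\PP^{n-1}$ and $m=2\kappa$, and apply Proposition~\ref{step} and Lemma~\ref{bezout}. Each germ of trajectory in $\cS_W$ lies in a component of $W\cap\{Q=0\}$. Repeat the procedure on each component that dominates $Y$. The fiber dimension drops by one in each round, so nothing is left after $n$ rounds. Sizes and numbers of components grow at most by a bounded power in each round. Thus the projection of $\cS$ to $Y$ lies in an effective divisor $Z_Y$ of size at most $(2\kappa)^c$. We add $R$ to $Z_Y$, and also $\{h_0=0\}$ in Case II.

Consider a non-constant entire curve that meets $U_{\rm reg}\cap Y^\circ$, and let $V_f$ be the Zariski closure of its lift to $Y$. In Cases I and III, $\phi$ is an immersion on $Y^\circ$. A morphism $\CC^*\to G$ is a translate of a one-parameter subgroup of $T$. So Lemma~\ref{reduction} gives $V_f\subset Z_Y$.

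In Case II, suppose first that $\phi$ is not constant on $V_f$. By the logarithmic Bloch--Ochiai theorem \cite{NW}, $V_f$ dominates a coset of a non-trivial subtorus $T'$. Let $y\in V_f$ be general. The map $(\phi,\int\omega_n)$ identifies a neighborhood of $y$ in $Y$ with the product of a disc and a smooth branch of $V$. This branch contains the germ of $T'\phi(y)$. Hence $(y,w)\in\cS$ for $0\ne w\in\operatorname{Lie}T'$, and again $V_f\subset Z_Y$.

It remains to treat the curves $\gamma:\CC^*\to Y\setminus\Delta_Y$ contained in fibers of $\phi$, in Case II. Let $\xi$ be the rational vector field tangent to the fibers with $\omega_n(\xi)=1$. For general $h_1\in H^0(X,H)$ put
\[
f=\frac{\nabla_\xi h_1}{\nabla_\xi h_0}=\frac{h_1}{h_0}+\xi\Big(\frac{h_1}{h_0}\Big).
\]
Its polar divisor has size at most $c$. On a general fiber, the sections $\nabla h$ generate the restriction of $\cK+H$. Indeed, this holds at points of $U$ because $H$ is very ample, and at boundary points because the residue of $\nabla$ is nonzero. So $(N(f)-H)\cdot F=\cK\cdot F$. If $\gamma$ meets $Y^\circ$, then $f\circ\gamma$ is the quotient of the two sections $\gamma^*(\nabla h_i)/(dt/t)$ of $\gamma^*H$. Hence $N(f)\cdot\gamma\le H\cdot\gamma$. Also $\cN_u\cdot\gamma=0$, while $\cH\cdot\gamma>0$ if $\gamma$ meets $U_{\rm reg}$. Theorem~\ref{gcd}, with $e=0$ and any $u$, puts all these curves in one divisor of size at most $(2\kappa)^c$. We add it to $Z_Y$.

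Now every non-constant entire curve meeting $U_{\rm reg}$ lies in $\mu_*Z_Y$. By \eqref{AL}, this divisor has degree at most $(2\kappa)^cdH^n$. By purity of the branch locus, the singular locus of $X$ lies in the ramification divisor of a general projection $X\to\PP^n$ given by $|H|$. That divisor has degree $(K_X+(n+1)H)\cdot H^{n-1}\le(d+n+1)H^n$. Take for $Z$ the union of the two.
\end{proof}

\begin{corollary}\label{test}
$U$ fails to be quasi-hyperbolic if and only if Case {\rm I} or {\rm II} holds and $\cK\cdot F_v\le0$ for some primitive $v$.
\end{corollary}

\begin{proof}
If $\cK\cdot F_v\le0$, then by Lemma~\ref{Fv}(2) the components of the general curve $F_v\cap U$ are copies of $\CC$ or $\CC^*$. If $\cK\cdot F_v>0$ for all $v\ne0$, then \eqref{kappa} holds for some $\kappa$. In Case I this is because $H\cdot F_v$ and $\cK\cdot F_v$ both extend to norms on $\mathbb R^n$. In Case II it is because the $F_v$ are all proportional. Now apply Theorem~\ref{refined}.
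\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa\cK-H$ is pseudo-effective, then \eqref{kappa} holds, since $F_v$ is a product of nef classes. So Theorem~\ref{refined} gives \eqref{bound} when $\cK$ is big.

Conversely, let $U$ be quasi-hyperbolic. In Cases I and III, $\cK$ is big by Theorem~\ref{CDY}. In Case II, $V$ has finite stabilizer, so it is of log general type \cite{NW}. The general fibers of $U\to V$ are hyperbolic by Corollary~\ref{test}. Logarithmic Kodaira dimension is superadditive for morphisms of relative dimension one \cite{Kaw}, so $\cK$ is big.

Finally, $\operatorname{vol}(\cK)\ge1/c$ whenever $\cK$ is big, by \cite[Theorem 1.3]{HMX}. Fujita approximation \cite[\S11.4]{Laz} gives an ample $\QQ$-divisor $A\preceq\cK$ on a smooth model, with $A^n\ge1/c$. Lemma~\ref{exc} gives $A\preceq dH$, so $A^{n-1}\cdot H\le d^{n-1}H^n$. By Siu's inequality, $kA-H$ is big for $k>c\,d^{n-1}H^n$. This bounds $\kappa$.
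\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{seccrit}

We first show that the constant $1/2$ is optimal, and compare \eqref{star} with \eqref{beta}. For $n=2$ the following example appears in \cite{HLX,WX}.

\begin{example}\label{quadric}
Let $X\subset\PP^{n+1}$ be a smooth quadric, and take a line meeting it transversally in two points $Q_1,Q_2$. Let $D_0,\dots,D_n$ be cut out by general hyperplanes through this line. Then $B_j=B=\{Q_1,Q_2\}$ and $(D_i)^I_Q=\frac12(D_i)^I$. A general plane through the line cuts out a conic that meets $\Delta$ only in $Q_1$ and $Q_2$. So $U$ is not quasi-hyperbolic.
\end{example}

\begin{lemma}\label{betalemma}
If {\rm(P)} holds and $B\ne\emptyset$, then \eqref{beta} implies \eqref{star}.
\end{lemma}

\begin{proof}
Suppose that $B_j=B$ has at most two points. Blow up the scheme $S=\bigcap_{i\ne j}a_iD_i$, with exceptional divisor $E=\sum_{Q\in B}E_Q$. The $n$ effective divisors $a_iD_i-E$, $i\ne j$, have no common point. So $M=D-E$ is nef and $M^n=0$. The numbers $e_Q=E_Q\cdot M^{n-1}\ge0$ therefore add up to $D\cdot M^{n-1}=D^n$.

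If a nonzero section of $ND$ vanishes to order $k_Q$ along $S_Q$ for each $Q$, then $\sum_Qk_Qe_Q\le ND^n$. Any two filtrations of a vector space have a common adapted basis. Summing over such a basis of $H^0(ND)$ gives $\sum_Qe_Q\,\beta(D,S_Q)\le D^n$. So $\beta(D,S_Q)\le1$ for some $Q\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Conditions (P) and \eqref{star} pass to the normalization, and entire curves not contained in the non-normal locus lift to it. So we may assume $X$ normal.

Suppose that $U$ is not quasi-hyperbolic. By Corollary~\ref{test}, Case I or II holds, and for some primitive $v$ each component of $F_v$ meets the boundary of $Y_v$ in at most two points. By Stein factorization, a horizontal divisor meets every component of $F_v$. Hence there are at most two horizontal boundary divisors.

Put $v_0=0$, and let $I_0$ and $I_\infty$ be the sets of indices $i\in\{0,\dots,n\}$ at which $v_i$ is least and greatest. The closure in $\PP^n$ of a general coset $C=\{a\,t^v\}$ is $C\cup\{p_0,p_\infty\}$. Here $p_0$ is a general point of the coordinate subspace $\PP^{|I_0|-1}$ indexed by $I_0$. By (P) and ampleness, $X_0=\bigcap_{i\notin I_0}D_i$ has pure dimension $|I_0|-1$. So $\phi^{-1}(p_0)$ is finite, and likewise $\phi^{-1}(p_\infty)$.

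Locally, $B\cup\phi^{-1}(\overline C)$ is the preimage of the affine cone over $\overline C$ under the map to $\CC^{n+1}$ given by equations of the $D_i$. The cone has codimension $n-1$, so this set has no isolated points. Consequently
\begin{equation}\label{ends}
B\cup\phi^{-1}(p_0)\cup\phi^{-1}(p_\infty)\ \text{ lies in the image of $F_v$ in $X$.}
\end{equation}
As $C$ is general, each point of $B$ is the image of a horizontal boundary divisor. Thus $\#B\le2$. In Case II we also have $B_j=B$ by Lemma~\ref{cases}, contradicting \eqref{star}.

In Case I, $F_v$ has boundary points over both $p_0$ and $p_\infty$. So there are exactly two horizontal boundary divisors, one for each. Since $B\ne\emptyset$, one of them maps to a point of $B$, say the one for $p_0$. Then \eqref{ends} forces $\phi^{-1}(p_0)=\emptyset$. The map $X_0\setminus B\to\PP^{|I_0|-1}$ is therefore not dominant, so none of its fibers has an isolated point. For $j\in I_0$, its fiber over the $j$-th coordinate point is the finite set $B_j\setminus B$. Hence $B_j=B$, again contradicting \eqref{star}.
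\end{proof}

\section{Proof of Corollary \ref{Pn}}\label{secPn}

Two examples show the limits of the degree bound. The first shows that linear growth occurs, and also that \eqref{star} is not necessary for quasi-hyperbolicity.

\begin{example}\label{linear}
Let $g(X_1,\dots,X_n)$ be a general form of degree $k$ vanishing at $(1,0,\dots,0)$. In $\PP^n$ take
\[
D_0=\{X_0^k=g\},\qquad D_1=\{X_0=0\},\qquad D_i=\{X_i=0\}\quad(2\le i\le n).
\]
Then (P) holds, $B=B_0=\{[0:1:0:\dots:0]\}$ and $d=k+n$. Each $D_i$ is smooth, so Corollary~\ref{Pn}(1) applies once $d\ge(n+1)(n+2)$. If $g(a)=0$ and $a_2\cdots a_n\ne0$, then $\zeta\mapsto[e^\zeta:a]$ is an entire curve in $U$. These curves are dense in a hypersurface of degree at least $k-1=d-n-1$.
\end{example}

The second shows that $\kappa$ cannot be dropped from \eqref{bound}.

\begin{example}\label{divisors}
For odd $N\ge5$, consider the normal rational surface
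\[
X=\{(x-z)(y-z)u=x^N+y^N\}\subset\PP(1,1,1,N-2).
\]
The divisor $H=\cO(N-2)$ is very ample, and $H^2=N(N-2)$. The divisors of $x^{N-2}$, $y^{N-2}$, $z^{N-2}$ satisfy (P), with $B=\{[0:0:0:1]\}$. Since $K_X+\Delta=\cO(2)$, we may take $d=1$.

Set $z=1$. The birational morphism $(x,y):U\to(\CC^*)^2$ omits the general points of the lines $x=1$ and $y=1$. A general coset in any direction meets one of these lines. So $U$ is quasi-hyperbolic, by Lemma~\ref{Fv}(2) and Corollary~\ref{test}.

For each divisor $a$ of $N$ and each $b$ with $b^{N/a}=-1$, put
\[
x=t,\qquad y=bt^{-a},\qquad u=\frac{t^N-t^{-aN}}{(t-1)(bt^{-a}-1)} .
\]
The zeros of the denominator in $\CC^*$ are simple, and the numerator vanishes at them. So this is a morphism $\CC^*\to U$, and its image has $H$-degree at least $(N-2)(a+1)$. There are $N/a$ such curves for each $a$, and all are distinct. Every exceptional set $Z$ therefore satisfies $Z\cdot H\ge\tau(N)H^2$, where $\tau(N)$ is the number of divisors of $N$. This factor is unbounded.
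\end{example}

\begin{proof}[Proof of Corollary \ref{Pn}]
Let $H$ be a hyperplane. Then $dH-K_{\PP^n}-\Delta\sim(n+1)H$, so Theorem~\ref{main} applies with this $d$. This gives (2).

Under either hypothesis of (1), the pair $(\PP^n,\frac{n+2}d\Delta)$ is log canonical. For the multiplicity hypothesis, see \cite[Proposition 9.5.13]{Laz}. Hence
\[
\cK\ge\mu^*\Big(K_{\PP^n}+\frac{n+2}d\,\Delta\Big)\sim_\QQ\mu^*H .
\]
So $\cK$ is big and $\kappa=1$, and \eqref{bound} gives $\deg Z\le2^{c(n)}d$.
\end{proof}

\end{document}
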